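\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem*{convention}{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\NF}{\mathrm{NF}}

\title{The polynomial growth of operator ideals:\\ undecidability and a computable replacement}
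\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chyzak, Kauers, and Salvy predict the success of creative telescoping for an ideal $I$ in an Ore algebra from two numbers: the dimension of $I$ and its polynomial growth. Chen and Kauers asked what the second number means, whether it can be computed, and whether it can be replaced. We answer these questions for algebras of shift and differential operators.

Polynomial growth is not computable: it is undecidable whether an ideal in a fixed algebra with six shifts has growth $1$ or $2$. Its possible values are exactly the non-negative upper limits of computable sequences of rationals. Nevertheless, for a given graded order it can be located algorithmically in an interval of length one, which is optimal, and for $\partial$-finite ideals it is a computable integer. Finally, we replace it by an invariant that is computable, does not depend on a monomial order, and gives a bound on the telescoping ideal that is never worse and sometimes better.
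\end{abstract}

\tableofcontents

\section{Introduction}

Creative telescoping derives equations for a definite sum or integral from operators that annihilate the summand or integrand. Zeilberger showed that it succeeds for holonomic input \cite{Zei}. Chyzak, Kauers, and Salvy extended the method to non-holonomic input, such as sums involving Stirling or Bernoulli numbers \cite{CKS}. They consider a left ideal $I$ in an Ore algebra $C(x,t)\langle\partial_x,\partial_t\rangle$, where $t$ lists the summation and integration variables. Their main theorem bounds the dimension of the ideal $T_t(I)$ of telescopers by
\begin{equation}\label{eq:CKS}
 \dim T_t(I)\le \dim I+(p-1)\,|t|,
\end{equation}
whenever the right-hand side is non-negative \cite[Theorem 3]{CKS}.

The number $p$ is the \emph{polynomial growth} of $I$. To obtain it, one brings the normal forms of all monomials $\partial^\alpha$ of degree at most $s$ over a common denominator and asks that the numerators have degree $O(s^p)$ in $t$. While $\dim I$ can be read off from a Gröbner basis, the question of how to determine $p$ is left open in \cite[Section 4.2]{CKS}. For ideals of dimension zero, also called $\partial$-finite, \cite[Theorem 2]{CKS} gives an upper bound, which need not be attained. Chen and Kauers included the matter in their list of open problems on creative telescoping \cite[Problem 14]{CK}. Their problem has three parts:
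\begin{enumerate}
 \item to clarify the meaning of polynomial growth,
 \item to decide whether another definition also yields \eqref{eq:CKS},
 \item to decide whether there is an efficient algorithm that computes polynomial growth.
\end{enumerate}
This paper treats all three. The degree of a common denominator depends on how many irreducible factors it has, and on their multiplicities. We will see that the number of factors grows like a computable integer power of $s$, whereas the multiplicities can record the runs of an arbitrary counter machine.

In Section \ref{sec:machines}, we attach an ideal to every counter machine. Reduction modulo a Gröbner basis can subtract from an exponent, but it has no rule that applies only when an exponent is zero. We obtain such a zero test from two terms that cancel unless one of them is irreducible. It follows that no algorithm computes polynomial growth, efficient or not (Theorem \ref{thm:undecidable}). We also determine all its values (Theorem \ref{thm:values}). In particular, it need not be an integer.

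Section \ref{sec:polynomial} is auxiliary. It provides generators for the operators in $I$ that have polynomial coefficients. Algorithms for this task are due to Tsai for differential operators \cite{Tsai} and to Zhang for a single operator \cite{Zha}; see also the discussion in \cite{HL}. Since we need several shifts, we include a proof.

In Section \ref{sec:computable}, we describe the irreducible factors of the common denominators. This locates polynomial growth between two consecutive integers, and determines it exactly in the $\partial$-finite case (Theorem \ref{thm:computable}). By Theorem \ref{thm:undecidable}, the gap cannot be narrowed in general.

In Section \ref{sec:application}, we return to creative telescoping and give a computable replacement for $p$ in \eqref{eq:CKS} (Theorem \ref{thm:replacement}). Our positive results concern shifts and derivations. We do not treat $q$-analogues, and we make no claims about running times.

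\begin{convention}
The field $C$ is an explicitly given finitely generated extension of $\Q$. We fix variables $z=(z_1,\dots,z_n)=(x,t)$ with $\tau:=|t|\ge1$, and put
\[
 K:=C(x),\qquad R:=K[t],\qquad L:=C(x,t),\qquad \OO:=L\langle\partial_1,\dots,\partial_n\rangle .
\]
The $\partial_i$ commute, and each is either the derivation $D_i$ or the shift $S_i$ with respect to $z_i$. If all are shifts, we call $\OO$ a shift algebra. For $\alpha\in\Z^n$, the automorphism $\sigma^\alpha$ adds $\alpha_i$ to $z_i$ if $\partial_i$ is a shift, and fixes the other variables. We write $\deg$ for the total degree in $t$, extended to $L$ by $\deg(a/b)=\deg a-\deg b$.

Ideals and modules are left ideals and left modules, and $I$ denotes a proper ideal of $\OO$. By $\dim$ we mean the Hilbert dimension, which is $-\infty$ for the unit ideal. An order is graded if it refines the total degree $|\alpha|$. Algorithms receive ideals by generators, modules by finite presentations, and orders by integer matrices. The set $\N$ contains $0$.
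\end{convention}

\section{Polynomial growth and counter machines}\label{sec:machines}

\subsection{The growth function}

Fix a graded order $\prec$. A monomial $\partial^\alpha$, or its exponent, is \textbf{standard} if it is not the leading monomial of an element of $I$. The normal form $\NF$ is the $L$-linear projection of $\OO$ along $I$ onto the span of the standard monomials.

\begin{definition}
Consider all coefficients of the elements $\NF(\partial^\alpha)$ with $|\alpha|\le s$. Let $P_s\in R$ be their least common denominator, and let $\varepsilon(s)$ be their largest degree. We have $\varepsilon(s)\ge0$, since $\NF(1)=1$. The \textbf{growth function} and the \textbf{polynomial growth} of $I$ are
\[
 g(s):=1+\deg P_s+\varepsilon(s),\qquad p_\prec(I):=\limsup_{s\to\infty}\frac{\log g(s)}{\log s}.
\]
\end{definition}

\begin{remark}
In the terminology of \cite[Definition 3]{CKS}, the ideal $I$ \emph{has polynomial growth $p$} with respect to $\prec$ if and only if $g(s)=O(s^p)$. Indeed, every common denominator is a multiple of $P_s$, and the numerators over $P_s$ have largest degree $g(s)-1$. So $p_\prec(I)$ is the infimum of all such $p$. In \cite{CKS} one may also choose the order, and in \cite{CK} the number $p$ is an integer. Theorem \ref{thm:undecidable} will apply to each of these readings.
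\end{remark}

\begin{example}\label{ex:running}
Take the shift algebra in two variables $x,t$, and $f=t+x^2$. The translates $\sigma^\alpha f$ are distinct. For the annihilator of $1/f$, we have $\NF(\partial^\alpha)=f/\sigma^\alpha f$, hence $g(s)=\Theta(s^2)$. For the annihilator of $f$, we have $\NF(\partial^\alpha)=\sigma^\alpha f/f$, hence $g$ is bounded. In both cases, the denominators in the reduced Gröbner basis are translates of $f$, and \cite[Theorem 2]{CKS} gives the bound $2$.
\end{example}

\subsection{The ideal of a counter machine}

A \textbf{counter machine} $\M$ has finitely many states and counters $c=(c_1,\dots,c_k)\in\N^k$. Each state $q$ carries one of the following instructions.
\begin{enumerate}
 \item \emph{Increment}: add $1$ to $c_i$ and go to $q'$.
 \item \emph{Test}: if $c_i=0$, go to $q'$; otherwise subtract $1$ from $c_i$ and go to $q''$.
 \item \emph{Mark}: go to $q'$ and leave the counters unchanged.
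 \item \emph{Stop}.
\end{enumerate}
Let $\mu(s)$ be the largest number of marks executed within $s$ steps, where the run may start in \emph{any} state and with any counters satisfying $|c|\le s$. We assume that there is a mark instruction, so that $\mu(s)\ge1$ for $s\ge1$.

\begin{construction}\label{con:ideal}
Given $\M$ and $r\in\N$, we construct an ideal $I(\M,r)$ in a shift algebra over $\Q$ with $\tau=1$. For every graded order, its growth function satisfies
\begin{equation}\label{eq:growth}
 g(s)=\Omega\big(s^r\mu(\lfloor s/8\rfloor)\big)\qquad\text{and}\qquad g(s)=O\big(s^r\mu(s)\big).
\end{equation}

The algebra has shifts $S_t,S_{y_2},\dots,S_{y_r}$ for variables $t,y_2,\dots,y_r$, and shifts $X,Y,Z,U_1,\dots,U_k$ for $k+3$ further variables. If $r\le1$, there are no variables $y_j$. Put $f:=t+y_2^2+\dots+y_r^2$.

For each test state $q$, introduce an auxiliary symbol $q^*$. Choose $N$ large enough to assign distinct monomials $e_q$, $e_{q^*}$ of degree $N$ in $X,Y$ to all states and auxiliary symbols. The ideal is generated by all monomials of degree $N+1$ in $X,Y$, by $S_t$ if $r=0$, and by the following \emph{rules}:
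\[
\begin{array}{ll}
 e_qZ^2-e_{q'}U_i & \text{for an increment},\\[2pt]
 e_qZ^2-e_{q'}-e_{q^*}Z\quad\text{and}\quad e_{q^*}U_iZ-e_{q''}+e_{q'}U_i\quad & \text{for a test},\\[2pt]
 e_qZ^2-f^{-1}e_{q'} & \text{for a mark}.
\end{array}
\]
\end{construction}

\begin{proof}[Correctness of the construction]
We first show that the generators form a Gröbner basis. In each rule, the first monomial has larger total degree than the others, so it is the leading monomial for every graded order. The ideal is homogeneous for the degree in $X,Y$. It is zero in degrees below $N$ and contains everything in degrees above $N$. In degree $N$, it consists of the combinations of the rules with coefficients free of $X,Y$. Different rules have different factors $e_q$ or $e_{q^*}$ in their leading monomials, so leading terms cannot cancel in such a combination. For $r=0$, the additional generator $S_t$ just removes all parts of positive degree in $S_t$.

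Write $[q,c,j]:=e_qU^cZ^j$, and let $1_i$ be the $i$-th unit vector. The operators $X,Y,Z,U_i$ commute with $f$. For $j\ge2$, the rules give the following congruences modulo the ideal:
\[
 [q,c,j]\equiv
 \begin{cases}
 [q',c+1_i,j-2] & \text{for an increment},\\
 f^{-1}[q',c,j-2] & \text{for a mark},\\
 [q'',c-1_i,j-2] & \text{for a test with }c_i>0,\\
 [q',c,j-2]+[q^*,c,j-1] & \text{for a test with }c_i=0.
 \end{cases}
\]
In the third case, the second test rule turns $[q^*,c,j-1]$ into $[q'',c-1_i,j-2]-[q',c,j-2]$, and $[q',c,j-2]$ cancels. In the fourth case, $[q^*,c,j-1]$ is standard.

Thus, reducing $[q,c,j]$ runs the machine from $(q,c)$ for $\lfloor j/2\rfloor$ steps, or until it stops. Suppose that this run contains $h$ marks. Then the normal form is $f^{-h}$ times the monomial of the final configuration, plus auxiliary monomials with coefficients $f^{-h'}$, $h'\le h$. Its denominator is exactly $f^h$. A non-standard monomial $[q^*,c,j]$ is congruent to a difference of two monomials of the kind just treated, both of smaller degree.

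Let $h(s)$ be the largest pole order at $f$ in the normal forms of the monomials in $X,Y,Z,U$ of degree at most $s$. We have shown that
\[
 \mu\big(\lfloor (s-N)/3\rfloor\big)\le h(s)\le\mu(s)\qquad(s\ge N).
\]
For $a\in\N^r$, multiplication by $S_t^{a_1}S_{y_2}^{a_2}\cdots S_{y_r}^{a_r}$ preserves standard monomials and replaces $f$ by $\sigma^af$. These translates are distinct, monic, and linear in $t$. Hence $\varepsilon(s)=0$ and
\[
 \deg P_s=\sum_{a\in\N^r,\ |a|\le s}h(s-|a|).
\]
This gives the upper bound in \eqref{eq:growth}. The terms with $|a|\le s/2$ give the lower bound.
\end{proof}

\subsection{Undecidability}

By Minsky's theorem \cite[Chapter 14]{Min}, it is undecidable whether a machine with two counters and without marks stops when started in a given state $q_0$ with empty counters.

\begin{theorem}\label{thm:undecidable}
For every $r\in\N$, there is a shift algebra over $\Q$ with $5+\max(r,1)$ operators and $\tau=1$ in which no algorithm distinguishes between the following two classes of ideals:
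\begin{enumerate}
 \item those with $g(s)=\Theta(s^r)$ for every graded order,
 \item those with $g(s)=\Theta(s^{r+1})$ for every graded order.
\end{enumerate}
In particular, polynomial growth is not computable, and no algorithm produces an upper bound that always exceeds it by less than $1$.
\end{theorem}

\begin{proof}
Take an instance of Minsky's problem. Form $\M$ by replacing each stop instruction with the following program: mark, empty both counters, and go to $q_0$.

If the original machine stops, then the run of $\M$ from $(q_0,0)$ is periodic and contains a mark in each period. So $\mu(s)=\Theta(s)$. Suppose that it does not stop. After its first mark, any run of $\M$ reaches $(q_0,0)$ and never marks again. So $\mu(s)=1$ for $s\ge1$. Now apply \eqref{eq:growth} to $I(\M,r)$.
\end{proof}

\subsection{The possible values}

\begin{theorem}\label{thm:values}
A real number $p\ge0$ is of the form $p_\prec(I)$ if and only if it is the upper limit of a computable sequence of rationals. Every such number is attained, for all graded orders at once, by an ideal in a shift algebra over $\Q$ with $\tau=1$.
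\end{theorem}

\begin{proof}
The function $g$ can be evaluated from a Gröbner basis, so the condition is necessary. Integer values occur in Theorem \ref{thm:undecidable}. Let $p=r+\theta$ be an upper limit as stated, with $r\in\N$ and $0<\theta<1$. By \eqref{eq:growth}, it suffices to find a machine with $\limsup\log\mu(s)/\log s=\theta$.

Write $\rho:=\theta/(1-\theta)=h+\eta$ with $h\in\N$ and $0\le\eta<1$. Transforming and truncating the given sequence, we get a computable sequence of rationals $\eta_j\in[0,1]$ with upper limit $\eta$. Fix a counter program that outputs the $\eta_j$ one after another. Let $\eta(\ell)$ be its last output within $\ell$ steps, or $0$ if there is none. For $v\ge2$, set
\[
 \ell:=\lfloor\log_2v\rfloor,\qquad w(v):=2^{\lfloor\eta(\ell)\ell\rfloor}\le v,\qquad b(v):=v^hw(v).
\]
Then $\limsup\log b(v)/\log v=\rho$. A counter machine computes $w(v)$ from $v$ in $O(v)$ steps: repeated halving and doubling cost $O(v)$, and the rest is polynomial in $\ell$.

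Our machine has a counter $v$, counters $a_0,\dots,a_h$, and some work counters. From a distinguished state, it executes the following \emph{round}, which restores the value of $v$.
\begin{enumerate}
 \item Empty the work counters. Stop if $v<2$. Compute $w(v)$, spending at least $v$ steps.
 \item Stop unless $(a_0,\dots,a_h)$ lies in the box given by $a_0<w(v)$ and $a_1,\dots,a_h<v$.
 \item Replace this tuple by its lexicographic successor in the box. Stop if there is none.
 \item Empty the work counters, mark, and pass directly to the distinguished state.
\end{enumerate}

After its first mark, an arbitrary run consists of proper rounds with a fixed value of $v$. The box has $b(v)$ elements, so
\[
 \mu(s)\le1+\max_{v\ge2}\,\min\big(b(v),\,s/v\big).
\]
For $\rho'>\rho$, we have $b(v)=O(v^{\rho'})$, and the right-hand side is $O(s^{\rho'/(1+\rho')})$. Conversely, start a round with all counters other than $v$ empty. Then $b(v)-1$ marks occur within $O(v\,b(v))$ steps. Along a sequence with $b(v)=v^{\rho+o(1)}$, this shows that the upper limit is at least $\rho/(1+\rho)=\theta$.
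\end{proof}

\section{Passing to polynomial coefficients}\label{sec:polynomial}

In this section, we compute $I\cap C[z]\langle\partial\rangle$. The proof is an induction that runs through a larger class of algebras.

An \textbf{operator algebra} $\A$ is generated over a polynomial ring $C[z]$ by commuting operators, where each variable carries a derivation, a shift, an invertible shift, or no operator. Replacing each $S_i^{-1}$ by an independent backward shift $\overline S_i$ gives a PBW algebra $\widetilde\A$ for which every monomial order is admissible. We recover $\A$ by dividing out the central elements $S_i\overline S_i-1$. Hence $\A$ is Noetherian, and Gröbner bases compute presentations of kernels of module homomorphisms \cite{BGV}. We also use that radicals and associated primes of ideals in $C[z]$ are computable \cite{GTZ}. Torsion and associated primes always refer to the ring $C[z]$.

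\subsection{Leading coefficients}

Let $U\subseteq\widetilde\A^\nu$ be a submodule, and let $e_1,\dots,e_\nu$ be the standard basis. Choose a monomial order on the \emph{terms} $\partial^\alpha e_l$, where $\partial$ lists all operators of $\widetilde\A$. Extend it to the monomials $z^\gamma\partial^\alpha e_l$ by comparing terms first. Let $J_{\alpha,l}\subseteq C[z]$ consist of $0$ and the leading coefficients of the elements of $U$ with leading term $\partial^\alpha e_l$. As before, $\sigma^\alpha$ is the translation belonging to $\partial^\alpha$.

\begin{lemma}\label{lem:leading}
Let $g_i$ run through a Gröbner basis of $U$, with leading terms $\partial^{\beta_i}e_{l_i}$ and leading coefficients $c_i\in C[z]$. Then
\[
 \sigma^{-\alpha}J_{\alpha,l}=\big\langle\,\sigma^{-\beta_i}c_i\ \big|\ l_i=l,\ \beta_i\le\alpha\text{ componentwise}\,\big\rangle .
\]
In particular, we can compute finitely many primes such that every associated prime of $\widetilde\A^\nu/U$ is a translate of one of them.
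\end{lemma}

\begin{proof}
The element $\partial^{\alpha-\beta_i}g_i$ has leading term $\partial^\alpha e_{l_i}$ and leading coefficient $\sigma^{\alpha-\beta_i}c_i$. This gives one inclusion. Reducing an element of $U$ until its leading term disappears gives the other.

The terms define a well-ordered filtration of $\widetilde\A^\nu/U$ by $C[z]$-submodules, with factors $C[z]/J_{\alpha,l}$. If a submodule is isomorphic to $C[z]/\p$, then its intersection with the first step that meets it non-trivially embeds into the corresponding factor. So $\p$ is associated to that factor. Finally, only finitely many ideals $\sigma^{-\alpha}J_{\alpha,l}$ occur.
\end{proof}

In the next three lemmas, $\A$ has $m$ shifts, all of them invertible, and translations are indexed by $\Z^m$. The associated primes of an $\A$-module are then permuted by all translations.

\begin{lemma}\label{lem:cutoff}
Let $m\ge1$, let $T$ be the last shift, and let $\B$ be the operator algebra obtained by omitting $T^{\pm1}$. For an $\A$-module $N$ with generators $e_l$, put $N_b:=\sum_l\sum_{|j|\le b}\B T^je_l$. We can compute
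\begin{enumerate}
 \item a presentation of the $\B$-module $N_b$, for any given $b\in\N$,
 \item a finite set $\mathcal P$ of primes such that, for all $b$, every associated prime of $N/N_b$ has the form $\sigma^a\q$ with $\q\in\mathcal P$ and $|a_m|>b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $N=\widetilde\A^\nu/U$, and order the terms first by their total degree in $T,\overline T$. Then $N_b$ is the image of the span of the terms for which this degree is at most $b$. Its relations are generated by the elements $T^i\overline T{}^jg$ in this span, where $g$ runs through a Gröbner basis of $U$.

The module $N/N_b$ is filtered by the factors $C[z]/J_{\alpha,l}$ of the remaining terms. If such a term involves both $T$ and $\overline T$, its factor is zero. Otherwise, the last coordinate of its translation exceeds $b$ in absolute value. Now argue as in Lemma \ref{lem:leading}.
\end{proof}

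\subsection{Translations and injectivity}

We sort primes by their stabilizers. For irreducible polynomials, this is a familiar device in bounding denominators, see \cite{KS}.

\begin{lemma}\label{lem:translation}
For primes $\p,\q$, we can compute the set of all $a\in\Z^m$ with $\sigma^a\q=\p$. It is empty or a coset of the stabilizer $H_\p$, which is a direct summand of $\Z^m$. If $\p\ne0$ and $H_\p=\Z^m$, we can find a non-zero $f\in\p$ that is free of the shift variables.
\end{lemma}

\begin{proof}
Allow $a\in\overline C{}^m$. The inclusions $\sigma^a\q\subseteq\p\overline C[z]$ and $\sigma^{-a}\p\subseteq\q\overline C[z]$ are computable polynomial conditions on $a$. Their solution set is empty or a coset of an algebraic subgroup of $\overline C{}^m$. In characteristic zero, such a subgroup is a linear subspace. So the radical of these conditions is generated by linear equations over $C$, whose integer solutions we can compute. It also follows that $\Z^m/H_\p$ is torsion-free.

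If $H_\p=\Z^m$, the subspace is $\overline C{}^m$. Then $\p$ is stable under the partial derivatives in the shift variables, and $f$ is a suitable derivative of any non-zero element of $\p$.
\end{proof}

The following proof uses the graph embedding of $f$, as in Oaku's algorithms for $b$-functions and local cohomology \cite{Oak}.

\begin{lemma}\label{lem:injective}
If $f\in C[z]$ is free of the shift variables, we can decide whether $f$ acts injectively on a given $\A$-module $N$.
\end{lemma}

\begin{proof}
Let $\A'$ arise from $\A$ by adjoining a variable $\theta$ with an invertible shift $T$. The module $N':=\A'/\A'\theta\otimes_\A N$ is $\bigoplus_{j\in\Z}T^jN$, and $\theta$ acts on $T^jN$ as $-j$. Since $[T,\theta]=T$, the assignments
\[
 \theta\mapsto\theta+fT,\qquad D_i\mapsto D_i-\frac{\partial f}{\partial z_i}\,T
\]
define an automorphism of $\A'$ that fixes the other generators. We twist $N'$ by it. The result has a computable presentation, and now
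\[
 \theta\cdot T^ju=T^{j+1}fu-j\,T^ju\qquad(u\in N).
\]
If $fu=0$, then $\theta u=0$. Conversely, the top coefficient of an element killed by $\theta$ is killed by $f$. So we have to decide whether $\theta$ is injective on $N'$.

Apply Lemma \ref{lem:cutoff} to $N'$ and $T$. Each $\q\in\mathcal P$ contains $\theta-j$ for at most one integer $j$, which we find from $\q\cap C[\theta]$. Choose $b\ge|j|$ for all these integers. Then no associated prime of $N'/N'_b$ contains $\theta$, so the kernel of $\theta$ lies in $N'_b$. As $\theta$ is central in $\B$, this is the kernel of a homomorphism of $\B$-modules, and we can compute it.
\end{proof}

\subsection{The torsion test}

\begin{lemma}\label{lem:torsion}
We can decide whether a given module $N$ over an operator algebra $\A$ is torsion-free.
\end{lemma}

\begin{proof}
We use induction on the number of shifts, and then on the number of shifts that are not invertible.

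Suppose that a shift $S$ is not invertible. Left multiplication by $S$ is semilinear for an automorphism of $\A$. So its kernel $N^S$ is a computable module over $\A/\A S$, which is an operator algebra with fewer shifts. We claim that $N$ is torsion-free if and only if $N^S$ and $N[S^{-1}]$ are. If $N$ is torsion-free, so are its submodule $N^S$ and its Ore localization $N[S^{-1}]$. If $u\ne0$ is torsion, then either it survives in $N[S^{-1}]$, or the last non-zero element $S^ju$ is a torsion element of $N^S$. This proves the claim, and the induction applies.

Now let all $m$ shifts be invertible. Take the finite list of primes from Lemma \ref{lem:leading}. For each non-zero $\p$ in it, we will either detect torsion in $N$ or show that $\p$ is not associated to $N$. If we never detect torsion, then $N$ has no non-zero associated prime and is torsion-free.

If $H_\p=\Z^m$, choose $f\in\p$ as in Lemma \ref{lem:translation} and apply Lemma \ref{lem:injective}. If $f$ is not injective, then $N$ has torsion. Otherwise, $\p$ is not associated to $N$.

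If $H_\p\ne\Z^m$, change the basis of $\Z^m$, and dually the shift variables, so that $a_m=0$ on $H_\p$. Compute $\mathcal P$ as in Lemma \ref{lem:cutoff}. For each $\q\in\mathcal P$, the equation $\sigma^a\q=\p$ determines $a_m$ if it is solvable. So Lemma \ref{lem:translation} provides a $b$ for which $\p$ is not associated to $N/N_b$. By induction, we can test the $\B$-module $N_b$. If it has torsion, so does $N$. Otherwise, $\p$ is associated neither to $N_b$ nor to $N/N_b$, and hence not to $N$.
\end{proof}

\begin{corollary}\label{cor:contraction}
Let $\A=C[z]\langle\partial\rangle\subseteq\OO$. We can compute generators of $I\cap\A$.
\end{corollary}

\begin{proof}
Clear the denominators in the generators of $I$, and let $U_0$ be the ideal of $\A$ they generate. Membership in $I$ is decidable, so we can enumerate $I\cap\A$. Adding its elements one at a time gives a chain $U_0\subseteq U_1\subseteq\cdots$, which reaches $I\cap\A$ because $\A$ is Noetherian. The torsion submodule of $\A/U_j$ is $(I\cap\A)/U_j$. So Lemma \ref{lem:torsion} tells us when to stop.
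\end{proof}

\section{The computable part of polynomial growth}\label{sec:computable}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:computable}
Given $I$ and a graded order $\prec$, we can compute $r\in\N$ with the following properties.
\begin{enumerate}
 \item If $Q_s$ is the squarefree part of $P_s$, then $1+\deg Q_s=\Theta(s^r)$.
 \item We have $g(s)=\Omega(s^r)$ and $g(s)=O(s^{r+1})$. In particular, $r\le p_\prec(I)\le r+1$.
\end{enumerate}
If $I$ is $\partial$-finite, we can also compute $p\in\N$ with $g(s)=\Theta(s^p)$, and $p$ does not depend on $\prec$.
\end{theorem}

The first subsection identifies the factors of $P_s$, the second bounds their multiplicities, and the third treats the $\partial$-finite case.

\subsection{The factors of the common denominator}

For a non-standard exponent $\alpha$, let $J_\alpha\subseteq R$ be the ideal of leading coefficients of the elements of $I\cap R\langle\partial\rangle$ with leading exponent $\alpha$. It is non-zero, and we let $\gamma_\alpha$ be its greatest common divisor. For standard $\alpha$, we set $\gamma_\alpha:=1$. We write $\nu(s)$ for the number of standard monomials of degree at most $s$, and $v_\pi$ for the valuation at an irreducible $\pi\in R$.

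\begin{lemma}\label{lem:length}
For every irreducible $\pi\in R$, we have
\[
 v_\pi(P_s)\ \le\ \sum_{|\alpha|\le s}v_\pi(\gamma_\alpha)\ \le\ \nu(s)\,v_\pi(P_s).
\]
\end{lemma}

\begin{proof}
We work over the discrete valuation ring $R_{(\pi)}$. Let $\Lambda$ be the span of all $\NF(\partial^\alpha)$ with $|\alpha|\le s$, and let $\Lambda^0\subseteq\Lambda$ be the span of the standard monomials among them.

Build both modules by adding the exponents in increasing order. A standard exponent adds the same free summand to both. A non-standard exponent $\alpha$ leaves $\Lambda^0$ unchanged, and enlarges $\Lambda$ by a cyclic factor whose annihilator is generated by $J_\alpha$, that is, by $\gamma_\alpha$. So the sum in the statement is the length of $\Lambda/\Lambda^0$. On the other hand, $v_\pi(P_s)$ is the least $e$ such that $\pi^e$ kills $\Lambda/\Lambda^0$. This module embeds into $\pi^{-e}\Lambda^0/\Lambda^0$, which has length $\nu(s)\,e$.
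\end{proof}

\begin{construction}\label{con:cells}
We partition $\N^n$ into finitely many \textbf{cells} $\Gamma$ and compute $\delta_\Gamma\in R$ such that, up to units,
\[
 \gamma_\alpha=\sigma^\alpha\delta_\Gamma\qquad\text{for all }\alpha\in\Gamma .
\]
Compute $I\cap\A$ by Corollary \ref{cor:contraction}, and a Gröbner basis of it as in Lemma \ref{lem:leading}, with terms ordered by $\prec$. Let $b$ bound all entries of the leading exponents $\beta_i$. The cells are the fibers of the map $\alpha\mapsto(\min(\alpha_j,b))_j$. Each is a translate of $\N^{F}$ for a set $F=F_\Gamma$ of coordinates. Let $\delta_\Gamma$ be the greatest common divisor in $R$ of the $\sigma^{-\beta_i}c_i$ with $\beta_i\le\alpha$, where $\alpha\in\Gamma$. If there is no such $i$, let $\delta_\Gamma:=1$.
\end{construction}

\begin{proof}[Correctness of the construction]
The condition $\beta_i\le\alpha$ depends only on the cell of $\alpha$. Every element of $I\cap R\langle\partial\rangle$ is a $K$-multiple of an element of $I\cap\A$. So $J_\alpha$ is generated by the corresponding ideal of Lemma \ref{lem:leading}, and that lemma gives the formula.
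\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:computable}(1)]
By Lemma \ref{lem:length}, the irreducible factors of $P_s$ are the $\sigma^\alpha f$, where $\Gamma$ is a cell, $f$ is an irreducible factor of $\delta_\Gamma$, and $\alpha\in\Gamma$ satisfies $|\alpha|\le s$. All translates of $f$ have the same positive degree.

Normalize $f$ to be irreducible in $C[z]$. Its stabilizer $H_f\subseteq\Z^n$ is computable by Lemma \ref{lem:translation}. Let $r(\Gamma,f)$ be the rank of the image of $\Z^{F_\Gamma}$ in $\Z^n/H_f$. The pair $(\Gamma,f)$ contributes $\Theta(s^{r(\Gamma,f)})$ distinct factors. We let $r$ be the largest of these finitely many ranks, or $0$ if there is no pair.
\end{proof}

\subsection{Multiplicities}

\begin{lemma}\label{lem:linear}
We have $\varepsilon(s)=O(s)$, and $v_\pi(P_s)=O(s)$ uniformly in $\pi$.
\end{lemma}

\begin{proof}
Take a monic Gröbner basis of $I$, with elements $\partial^{\beta}-\sum_\gamma c_\gamma\partial^\gamma$. There is a linear form $w$ with positive integer coefficients such that $w(\gamma)<w(\beta)$ in each of them, cf.\ \cite[Proposition 1.11]{Stu}. Let $B\ge1$ bound the degrees of all $c_\gamma$ and their pole orders at all $\pi$. We show by induction on $w(\alpha)$ that $B\,w(\alpha)$ bounds the degrees and pole orders of the coefficients of $\NF(\partial^\alpha)$.

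This is clear for standard $\alpha$. Otherwise, $\partial^\alpha$ is congruent to $\partial^{\alpha-\beta}\sum_\gamma c_\gamma\partial^\gamma$ for some element of the basis. Expand this by the Leibniz rule. Each resulting term is an integer multiple of $c\,\partial^{\alpha'}$, where $c$ is a translate of a $j$-th derivative of some $c_\gamma$, and $w(\alpha')\le w(\alpha)-1-j$. The degree and the pole orders of $c$ are at most $B+j$. Since $B+j+B(w(\alpha)-1-j)\le B\,w(\alpha)$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:computable}(2)]
By Lemma \ref{lem:linear}, we have $1+\deg Q_s\le g(s)\le O(s)\cdot(1+\deg Q_s)$. Now use (1).
\end{proof}

\subsection{The $\partial$-finite case}

Let $I$ be $\partial$-finite, so that $\OO/I$ has finite dimension over $L$. For each $i$, we can compute the monic generator $A_i$ of $I\cap L\langle\partial_i\rangle$ by linear algebra. The next lemma is a lattice saturation argument in the manner of Gérard and Levelt \cite{GL}.

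\begin{lemma}\label{lem:infinity}
If all coefficients of all $A_i$ have degree at most $0$, then $\varepsilon$ is bounded. Otherwise, $\varepsilon(s)=\Theta(s)$.
\end{lemma}

\begin{proof}
The elements of $L$ of degree at most $0$ form a discrete valuation ring $V$, with maximal ideal $\mathfrak m=t_1^{-1}V$. Both $V$ and $\mathfrak m$ are stable under all shifts and derivations. Let $u$ be the class of $1$ in $\OO/I$, and let $k_i$ be the order of $A_i$.

If all $A_i$ have coefficients in $V$, then the $V$-span of the finitely many $\partial^\alpha u$ with $\alpha_i<k_i$ for all $i$ is stable under every operator. So $\varepsilon$ is bounded.

Suppose that $A_i$ has a coefficient outside $V$. Put $k:=k_i$ and $\Lambda_s:=\sum_{j\le s}V\partial_i^ju$. We claim that this chain increases strictly. If $\Lambda_{s+1}=\Lambda_s$, then $\Lambda_s$ is stable under $\partial_i$ and free of rank $k$. The operator $\partial_i$ acts on the $k$-dimensional space $\Lambda_s/\mathfrak m\Lambda_s$, which is spanned by the iterates of $u$. The spans of the initial iterates grow strictly until they become stationary, so the first $k$ iterates form a basis. By Nakayama's lemma, $u,\dots,\partial_i^{k-1}u$ is a basis of $\Lambda_s$. Then $A_i$ has coefficients in $V$, a contradiction.

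Hence $\Lambda_s/\Lambda_{k-1}$ has length at least $s-k+1$. Let $\Lambda^*$ be the intersection of $L\Lambda_{k-1}$ with the $V$-span of the standard monomials. It is free of rank $k$, and $\Lambda_s\subseteq t_1^{\varepsilon(s)}\Lambda^*$. So the length is at most $k\,\varepsilon(s)+O(1)$. Together with Lemma \ref{lem:linear}, this gives $\varepsilon(s)=\Theta(s)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:computable}]
Let $e$ be the largest value of $|F_\Gamma|$ over the cells with $\deg\delta_\Gamma>0$, or $0$ if there is no such cell. Since $\nu(s)$ is bounded, Lemma \ref{lem:length} and Construction \ref{con:cells} give
\[
 1+\deg P_s=\Theta\Big(1+\sum_{|\alpha|\le s}\deg\gamma_\alpha\Big)=\Theta(s^e).
\]
By Lemma \ref{lem:infinity}, we get $g(s)=\Theta(s^p)$, where $p=e$ if $\varepsilon$ is bounded and $p=\max(e,1)$ otherwise. Changing the order changes the basis of $\OO/I$ by a fixed invertible matrix over $L$. This alters $g$ by a bounded amount.
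\end{proof}

\section{Application to creative telescoping}\label{sec:application}

For the operator belonging to $t_j$, put $\Delta_j:=D_{t_j}$ if it is a derivation and $\Delta_j:=S_{t_j}-1$ if it is a shift. The \textbf{telescoping ideal} of \cite[Definition 1]{CKS} is
\[
 T_t(I):=(I+\Delta_1\OO+\dots+\Delta_\tau\OO)\cap K\langle\partial_x\rangle .
\]
The proof of \eqref{eq:CKS} in \cite{CKS} uses polynomial growth only to find operators in $I$ whose coefficients are free of $t$. We measure the supply of such operators directly.

\begin{definition}
Let $\KK:=K\langle\partial_x,\partial_t\rangle\subseteq\OO$. The \textbf{$t$-free growth} of $I$ is
\[
 p^\flat(I):=\frac{\dim(I\cap\KK)-\dim I}{\tau},
\]
where the first dimension is taken in $\KK$, over the field $K$.
\end{definition}

This number involves no monomial order. It is non-negative, because elements of $\OO/I$ that are independent over $L$ are independent over $K$.

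\begin{theorem}\label{thm:replacement}
The $t$-free growth has the following properties.
\begin{enumerate}
 \item It is computable.
 \item We have $p^\flat(I)\le p_\prec(I)$ for every graded order $\prec$.
 \item We have $\dim T_t(I)\le\dim I+(p^\flat(I)-1)\,\tau$.
\end{enumerate}
\end{theorem}

The arguments for (2) and (3) are those of \cite[Theorem 3]{CKS}, where the last step is credited to Wegschaider \cite{Weg}. What makes $p^\flat$ usable is (1).

\begin{proof}
Put $d:=\dim I$ and $E:=\dim(I\cap\KK)$.

(1): Compute $I\cap\A$ by Corollary \ref{cor:contraction}, and eliminate $t$ with a Gröbner basis. This gives generators of $I\cap C[x]\langle\partial\rangle$, and they generate $I\cap\KK$ over $\KK$. Both $d$ and $E$ can then be read off from Gröbner bases.

(2): The $K$-span of the $\NF(\partial^\alpha)$ with $|\alpha|\le s$ has dimension $\Theta(s^E)$. Multiplication by $P_s$ embeds it into the space of vectors with $\nu(s)=O(s^d)$ entries in $R$, each of degree less than $g(s)$. This space has dimension $O(s^dg(s)^\tau)$. Hence $E\le d+\tau\,p_\prec(I)$.

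(3): The bound to be proved is $E-\tau$. We use \cite[Lemma 1]{CKS}: an ideal of dimension $e\ge0$ contains a non-zero element in any $e+1$ of the operators, and there are $e$ operators in which it contains none.

Let $\Sigma$ be any set of $\max(E-\tau+1,0)$ operators among $\partial_x$. Then $I$ contains a non-zero element
\[
 Q=\sum_{\gamma\in\N^\tau}\Delta^\gamma Q_\gamma\qquad\text{with }Q_\gamma\in K\langle\Sigma\rangle .
\]
For $b\in C[t]$, we have $b\,\Delta_j\equiv\Delta_j^*(b)$ modulo $\Delta_j\OO$. Here $\Delta_j^*(b)$ is $-\partial b/\partial t_j$ for a derivation, and $b|_{t_j\mapsto t_j-1}-b$ for a shift. Choose $\beta$ componentwise minimal with $Q_\beta\ne0$. Since $(\Delta^*)^\gamma(t^\beta)$ vanishes unless $\gamma\le\beta$, we get
\[
 t^\beta Q\equiv(-1)^{|\beta|}\,\beta!\;Q_\beta\pmod{\Delta_1\OO+\dots+\Delta_\tau\OO}.
\]
So $Q_\beta$ is a non-zero element of $T_t(I)\cap K\langle\Sigma\rangle$. If $E<\tau$, then $\Sigma$ is empty and $T_t(I)$ is the unit ideal. Otherwise, since $\Sigma$ was arbitrary, $\dim T_t(I)\le E-\tau$.
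\end{proof}

\begin{example}
The inequality in (2) can be strict even for $\partial$-finite ideals. Take the shift algebra in $x,t_1,t_2$, and let $I$ be the annihilator of $1/(t_1+x^2)$. As in Example \ref{ex:running}, its polynomial growth is $2$. So \eqref{eq:CKS} reads $\dim T_t(I)\le2$, which says nothing, as there is only one variable $x$. The translates of $1/(t_1+x^2)$ in $x$ and $t_1$ are linearly independent over $K$, and $S_{t_2}-1\in I$. Hence $\dim(I\cap\KK)=2$ and $p^\flat(I)=1$. Theorem \ref{thm:replacement} gives $\dim T_t(I)\le0$, and thus predicts a telescoper.
\end{example}

\end{document}
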